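\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hess}{Hess}

\title{Embedded Minimal Disks and the Helicoid: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof that a complete embedded minimal disk in $\R^3$ is a plane or a helicoid, and hence that an embedded minimal disk is bi-Lipschitz to part of a helicoid around any blow-up pair far from its boundary. An elementary flux identity takes the place of the asymptotic analysis of multivalued graphs.
\end{abstract}
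\maketitle

\section{Introduction}
The aim of this paper is to simplify the proof of a theorem of Bernstein and Breiner \cite{BB}, which identifies the shape of an embedded minimal disk on the scale of its curvature.

\begin{thm}\label{local}
For all $\epsilon,R,C>0$ there is an $R'\geq R$ with the following property. Let $\Sigma'\subset\R^3$ be a compact embedded minimal disk with $0\in\Sigma'$ and $\partial\Sigma'\subset\partial B_{R's}$, and let $(0,s)$ be a $C$ blow-up pair. Then the component of $\Sigma'\cap B_{Rs}$ through $0$ is mapped onto a subset of a helicoid by a diffeomorphism that multiplies distances by factors in $(1-\epsilon,1+\epsilon)$.
\end{thm}

Here $(0,s)$ is a \emph{$C$ blow-up pair} if the second fundamental form satisfies
\[
\sup_{\Sigma'\cap B_s}|A|^2\leq 4|A|^2(0)=4C^2s^{-2}.
\]
Distances may be measured either intrinsically or in $\R^3$. Theorem \ref{local} follows by compactness from the uniqueness of the helicoid, which is where the difficulty lies:

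\begin{thm}\label{unique}
A complete, embedded, simply connected minimal surface $\Sigma\subset\R^3$ is a plane or a helicoid.
\end{thm}

We know of three proofs of Theorem \ref{unique}. Each starts from the work of Colding and Minicozzi on embedded minimal disks \cite{CM1,CM2,CM3,CM4,CY}. Each shows that, for $\Sigma$ non-flat and suitably rotated, $z=x_3+ix_3^*$ identifies $\Sigma$ with $\C$ and the Gauss map is $e^h$ with $h$ linear. (Here $x_3^*$ is the harmonic conjugate of $x_3$.)

The original proof is due to Meeks and Rosenberg \cite{MR}. They use foliations by minimal graphs to show that $\Sigma$ is transverse to horizontal planes, and then find the conformal type by a delicate argument involving the parabolicity theorem of \cite{CKMR}. Bernstein and Breiner \cite{BB} instead show that the sheets of $\Sigma$ spiral strictly. This requires the Laurent expansion for multivalued graphs of \cite{EXC}, lower bounds on the separation of the sheets, and a decomposition of $\Sigma$ along a chain of blow-up pairs. Meeks and P\'erez \cite[\S\S3--4]{MP} also use strict spiraling. They take the conformal type from a separate theorem of theirs on annular ends, and exclude nonlinear $h$ by two further blow-up arguments.

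Our proof also rests on Colding and Minicozzi's theory, through the three theorems stated in Appendix \ref{app}, all of which are used in \cite{BB}. Everything else we quote is classical. In particular, we need no strict spiraling, no rate of decay for the sheets, no chain of blow-up pairs and no parabolicity theorem. We start from a soft consequence of the quoted theorems:

\begin{prop}\label{cone}
Let $\Sigma$ be as in Theorem \ref{unique} and non-flat. After a rotation, for each $\epsilon>0$ there is a $\delta>0$ such that, whenever $p,q\in\Sigma$ satisfy
\[
|p-q|\,|A|(p)\geq\delta^{-1}\qquad\text{and}\qquad |x_3(p)-x_3(q)|\leq\delta|p-q|,
\]
one has $|\nabla_\Sigma x_3|(q)+|p-q|\,|A|(q)\leq\epsilon$.
\end{prop}

The main step is then:

\begin{thm}\label{coordinate}
With $\Sigma$ so rotated, $z=x_3+ix_3^*$ is a conformal diffeomorphism of $\Sigma$ onto $\C$.
\end{thm}

We prove this without studying the level sets of $x_3$. Instead, we cut $\Sigma$ by a large, nearly horizontal minimal graph that meets it in a single arc. A small correction of $x_3^*$ is monotone along that arc, and this forces $z$ to be injective. Rad\'o's removability theorem then shows that $z$ is onto. Finally, Proposition \ref{cone} and the chord-arc bound give one inequality for the entire function $h$, and this inequality makes $h$ linear.

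Several ingredients are borrowed. The comparison graphs of Section \ref{graphs} are leaves of the foliations used by Meeks and Rosenberg \cite{MR}. Versions of Proposition \ref{cone} appear in all three earlier proofs, as does the idea of counting level curves of $\re h$ and applying Picard's theorem. The passage from Theorem \ref{unique} to Theorem \ref{local} follows the plan of \cite{BB}. The flux identity is a variant of the classical comparison of fluxes along the intersection of two minimal graphs \cite{JS,CK}. What appears to be new is its use to prove injectivity, the removability argument, and the use of inequality \eqref{key} in place of further blow-ups.

\section{Large-Scale Structure of $\Sigma$}

\subsection{Preliminaries}
We write $B_r$ and $D_r$ for the open balls about the origin in $\R^3$ and $\R^2=\C$, and $\cB_r(p)$ for an intrinsic ball. Until Section \ref{localsec}, $\Sigma$ is a non-flat surface as in Theorem \ref{unique}, with unit normal $\nu$. It is properly embedded by Theorem \ref{chordarc}, and the zeros of $A$ are isolated.

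By a \emph{blow-down} we mean a sequence
\[
\Sigma_j=r_j^{-1}(\Sigma-p_j),\qquad p_j\in\Sigma,\qquad r_j|A|(p_j)\to\infty .
\]
Since $\Sigma_j$ is connected and proper, $\Sigma_j\cap B_j$ lies in one component of $\Sigma_j\cap\overline B_{\rho_j}$ when $\rho_j$ is large. For generic $\rho_j$ this component is a smooth disk, by the convex hull property. Thus Theorem \ref{lamination} applies: a subsequence of any blow-down converges to a foliation by parallel planes, away from a Lipschitz curve $\cS$ that meets each plane once. The curvature blows up at the origin, so $0\in\cS$.

\subsection{The Limit Foliation}

\begin{lem}\label{direction}
All convergent blow-downs have the same limit foliation.
\end{lem}

\begin{proof}
Translate so that $0\in\Sigma$ and $|A|(0)\neq0$. Fix $\lambda_j\to\infty$ such that $\lambda_j^{-1}\Sigma$ converges to a foliation $\cF_0$. Let $r_j^{-1}(\Sigma-p_j)$ be a blow-down converging to $\cF$. After thinning out the $\lambda_j$, we may assume $\lambda_j\geq j(|p_j|+r_j)$.

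Apply Theorem \ref{sheet} to sufficiently large disks in $\Sigma$ about $p_j$. It gives $\epsilon_j\to0$ and planes $P_j$ through $0$ such that $\Sigma-p_j$ contains a two-valued graph over $\{x\in P_j: r_j<|x|<2\lambda_j\}$, with gradient at most $\epsilon_j$ and height at most $\epsilon_j|x|$. Pass to a subsequence with $P_j\to P$. Then both $r_j^{-1}(\Sigma-p_j)$ and $\lambda_j^{-1}\Sigma$ contain graphs converging in $C^1$ to the annulus $\{x\in P:1<|x|<2\}$. An annulus is not contained in a Lipschitz curve, so $P$ is a leaf of both $\cF$ and $\cF_0$.
\end{proof}

We rotate, once and for all, so that this foliation is horizontal.

\begin{proof}[Proof of Proposition \ref{cone}]
Suppose that, for some $\epsilon$, the points $p_j,q_j$ are a counterexample with $\delta=1/j$. Put $r_j=|p_j-q_j|$. Along a subsequence, the blow-down $r_j^{-1}(\Sigma-p_j)$ converges and $r_j^{-1}(q_j-p_j)$ tends to a unit vector in $\{x_3=0\}$. This vector is not on $\cS$, which meets $\{x_3=0\}$ only at the origin. Hence $|\nabla_\Sigma x_3|(q_j)$ and $r_j|A|(q_j)$ tend to zero, a contradiction.
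\end{proof}

\section{Comparison Graphs}\label{graphs}

A horizontal plane meets a vertical helicoid in a single line. We now find nearly horizontal minimal graphs that meet $\Sigma$ in a single arc.

\begin{lem}\label{exist}
Suppose $0\in\Sigma$ and $|A|(0)\neq0$. There are $R_j\to\infty$, $\epsilon_j\to0$ and solutions $v_j$ of the minimal surface equation on $\overline D_{R_j}$ with
\begin{equation}\label{flat}
v_j(0)=0,\qquad |\nabla v_j|+R_j|\Hess v_j|\leq\epsilon_j,
\end{equation}
such that the boundary of the graph $G_j$ of $v_j$ meets $\Sigma$ in exactly two points.
\end{lem}

\begin{proof}
Choose $R_j\to\infty$ so that $\Sigma_j=R_j^{-1}\Sigma$ converges, and choose $\tau>0$ so that $\cS(t)$ lies over $D_{1/2}$ for $|t|\leq3\tau$. Take $j$ large, and number the points of $\Sigma_j$ on the segment $\{1\}\times[-\tau,\tau]\subset\C\times\R$ from $0$ to $m=m(j)$ in order of height. The $k$-th point continues to a curve in $\Sigma_j$,
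\[
\theta\mapsto(e^{i\theta},f_k(\theta)),\qquad|\theta|\leq3\pi .
\]
By embeddedness $f_0<\dots<f_m$. No point of $\Sigma_j$ over $e^{i\theta}$ has height strictly between $f_k(\theta)$ and $f_{k+1}(\theta)$, since it could be continued back to $\theta=0$.

As $j\to\infty$, Theorem \ref{lamination}(a) gives $f_0\to-\tau$ and $f_m\to\tau$. It also shows that the gaps $f_{k+1}-f_k$ and the first three derivatives of the $f_k$ tend to zero uniformly. One turn around the circle shifts the index $k$ by a constant, whose absolute value is the number of spirals. By Theorem \ref{lamination}(b) this number is two. So, reversing the direction of $\theta$ if necessary,
\begin{equation}\label{shift}
f_k(\theta+2\pi)=f_{k+2}(\theta)\qquad(|\theta|\leq\pi,\ 0\leq k\leq m-2).
\end{equation}

Fix a smooth increasing bijection $\beta$ of $[0,1]$ whose derivatives all vanish at $0$ and $1$. Interpolate by setting $f_{k+s}=f_k+\beta(s)(f_{k+1}-f_k)$ for $0\leq s\leq1$. Then $f_\sigma(\theta)$ is smooth in $(\sigma,\theta)$, and \eqref{shift} holds for real indices. Moreover, $(e^{i\theta},f_\sigma(\theta))$ lies in $\Sigma_j$ exactly when $\sigma$ is an integer. For $3\leq t\leq m-1$ put
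\[
c_t(\theta)=f_{t-\theta/\pi}(\theta),\qquad-\pi\leq\theta\leq3\pi .
\]
By \eqref{shift}, $c_t$ defines a smooth function on $\partial D_1$. Its graph meets $\Sigma_j$ where $t-\theta/\pi$ is an integer, that is, in exactly two points.

As $j\to\infty$, $c_t-c_t(0)\to0$ in $C^3$, uniformly in $t$. The implicit function theorem in $C^{2,\alpha}$ therefore gives solutions $u_t$ of the minimal surface equation on $\overline D_1$ with boundary values $c_t$. They depend continuously on $t$, and their first and second derivatives tend uniformly to zero as $j\to\infty$. For large $j$ we have $c_3<0<c_{m-1}$, so $u_3(0)<0<u_{m-1}(0)$. Choose $t$ with $u_t(0)=0$, and set $v_j(x)=R_ju_t(x/R_j)$.
\end{proof}

The next lemma is a classical argument of Rad\'o. It uses the local structure of the intersection of two minimal surfaces that share no open set \cite[Theorem 7.3]{CMbook}. Near each of its points, the intersection consists of $2d$ arcs issuing from that point, with $d=1$ at transverse points and $d\geq2$ at the (isolated) points of tangency.

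\begin{lem}\label{arc}
Let $G$ be a minimal graph over $\overline D_R$ whose boundary meets $\Sigma$ in exactly two points. Then the interior of $G$ meets $\Sigma$ transversally, in a single arc.
\end{lem}

\begin{proof}
The two surfaces share no open set, as otherwise $G\subset\Sigma$ by unique continuation. Suppose $G\cap\Sigma$ contained a Jordan curve. It would bound a disk in $\Sigma$, whose interior lies over $D_R$ by the maximum principle. Comparison with the vertical translates of $G$ would put this disk in $G$. So there is no such curve.

Now take an interior point of $G$ lying on $\Sigma$. Each of the $2d$ arcs issuing from it can be prolonged in $G\cap\Sigma$ until it leaves every compact subset of the interior of $G$. It then converges to one of the two points of $\partial G\cap\Sigma$. As there are no Jordan curves, different arcs stay disjoint and end at different points. Hence $d=1$, and every component of the interior intersection is an arc joining the two boundary points. Two such components would form a Jordan curve.
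\end{proof}

\section{Conformal Structure of $\Sigma$}

\subsection{A Flux Identity}
Let $G$ be a minimal graph over a disk, with upward unit normal $n=(n_1,n_2,n_3)$, and let $\psi$ be the harmonic conjugate of $x_3$ on $G$. For $V$ tangent to $\Sigma$ and to $G$ respectively,
\[
dx_3^*(V)=\mathbf e_3\cdot(V\times\nu),\qquad d\psi(V)=\mathbf e_3\cdot(V\times n).
\]

\begin{lem}\label{flux}
Suppose $G$ meets $\Sigma$ transversally along an arc, and let $\varphi\in(0,\pi)$ be the angle between $\nu$ and $n$. Parametrize the arc so that its velocity is the unit vector $T=(\nu\times n)/\sin\varphi$. Then
\begin{equation}\label{fluxeq}
(x_3^*-\psi\cos\varphi)'=(n_3+\psi\varphi')\sin\varphi .
\end{equation}
\end{lem}

\begin{proof}
Expanding the triple products gives
\[
T\times\nu=\frac{n-\nu\cos\varphi}{\sin\varphi},\qquad
T\times n=\frac{n\cos\varphi-\nu}{\sin\varphi}.
\]
So $T\times\nu-(T\times n)\cos\varphi=n\sin\varphi$. The third component of this equation reads $(x_3^*)'-\psi'\cos\varphi=n_3\sin\varphi$, which is equivalent to \eqref{fluxeq}.
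\end{proof}

The weight $\cos\varphi$ is chosen so that the error term in \eqref{fluxeq} carries the same factor $\sin\varphi$ as the main term. We will therefore need no lower bound for the angle between $G$ and the distant sheets of $\Sigma$.

\subsection{Injectivity}

\begin{prop}\label{injective}
The map $z=x_3+ix_3^*:\Sigma\to\C$ is injective.
\end{prop}

\begin{proof}
Suppose $z(p)=z(q)$ with $p\neq q$. The map $z$ is open, and the zeros of $dz$ and of $A$ are isolated. Moving $p$ and $q$ slightly, we may therefore assume that $\nabla_\Sigma x_3\neq0$ at both points and that $|A|(p)\neq0$. Translate so that $p=0$.

Let $G_j$ be the graphs of Lemma \ref{exist}, and let $\gamma_j\ni p$ be the arcs of Lemma \ref{arc}. The function $x_3$ changes sign in every neighborhood of $q$ in $\Sigma$, and $v_j\to0$ locally uniformly. Hence there are points $q_j\in\gamma_j$ with $q_j\to q$.

By Proposition \ref{cone} and properness, there are $\delta,K>0$ such that $|x|\,|A|(x)\leq K$ on $\Sigma\cap\{|x_3|\leq\delta|x|\}$. By \eqref{flat}, this set contains $\gamma_j$ for large $j$. Normalize the conjugate function $\psi_j$ on $G_j$ by $\psi_j(0)=0$. Integrating $|\nabla_{G_j}\psi_j|=|\nabla_{G_j}x_3|$ over radial segments gives
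\[
|\psi_j(x)|\leq\epsilon_j\min\{|x|,R_j\}.
\]
Since $|\varphi_j'|\leq|A|+|A_{G_j}|$ and $|A_{G_j}|\leq\epsilon_j/R_j$, it follows that $|\psi_j\varphi_j'|\leq\epsilon_j(K+\epsilon_j)$ on all of $\gamma_j$. Also, the normal of $G_j$ tends uniformly to $\mathbf e_3$. So for large $j$, Lemma \ref{flux} shows that $y_j=x_3^*-\psi_j\cos\varphi_j$ satisfies
\begin{equation}\label{monotone}
y_j'\geq\tfrac12\sin\varphi_j>0\qquad\text{on }\gamma_j .
\end{equation}

Choose $r,c>0$ so that $q\notin\cB_{2r}(p)$ and $|\nu\times\mathbf e_3|=|\nabla_\Sigma x_3|\geq2c$ on $\cB_r(p)$. For large $j$ we have $\sin\varphi_j\geq c$ on $\gamma_j\cap\cB_r(p)$, and the subarc from $p$ to $q_j$ has length at least $r$ inside this ball. By \eqref{monotone}, $|y_j(q_j)-y_j(p)|\geq cr/2$. But $\psi_j(q_j)\to0$, so
\[
y_j(q_j)-y_j(p)\longrightarrow x_3^*(q)-x_3^*(p)=0 .
\]
This is a contradiction.
\end{proof}

\subsection{Surjectivity}
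An injective holomorphic map has no critical points. So $z$ identifies $\Sigma$ with a simply connected domain $\Omega\subset\C$, and $\nu$ is never vertical. The stereographic projection of the Gauss map can then be written as $e^h$, where $h=h_1+ih_2$ is holomorphic and non-constant. The Weierstrass representation with data $(e^h,dz)$ reads
\begin{equation}\label{weier}
d(x_1+ix_2)=-e^{ih_2}\left(\sinh h_1\,dx_3+i\cosh h_1\,dx_3^*\right),
\end{equation}
and it gives
\begin{equation}\label{metric}
ds=\cosh h_1\,|dz|,\qquad|\nabla_\Sigma x_3|=\frac1{\cosh h_1},\qquad|A|=\frac{\sqrt2\,|h'|}{\cosh^2h_1}.
\end{equation}

Rad\'o's removability theorem says that a continuous function on a planar domain, holomorphic off its zero set, is holomorphic everywhere; see \cite{Rado} or \cite[Theorem 12.14]{Rudin}.

\begin{proof}[Proof of Theorem \ref{coordinate}]
It remains to show that $\Omega=\C$. A sequence in $\Omega$ tending to a finite boundary point diverges in $\Sigma$, hence in $\R^3$, while its height stays bounded. By Proposition \ref{cone}, $|\nabla_\Sigma x_3|\to0$ along it, and so $|\cosh h|\geq|\sinh h_1|\to\infty$.

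Suppose $\zeta\in\C$ is a boundary point of $\Omega$. Then $1/\cosh h$, extended by zero outside $\Omega$, is continuous on a small disk about $\zeta$ and holomorphic where it is nonzero. By Rad\'o's theorem it is holomorphic on the disk. It is not identically zero, so $\zeta$ is an isolated point of $\C\setminus\Omega$. This is impossible, because $\Omega$ is simply connected.
\end{proof}

\section{Proof of Uniqueness}

\subsection{Linearity of $h$}
We now regard $h$ as an entire function of $z$, and set $E=\{|h_1|\leq1\}\subset\C$.

\begin{lem}
There is a constant $K$ such that, for all $\zeta,w\in E$ with $h'(w)\neq0$,
\begin{equation}\label{key}
|\zeta-w|\leq K\left(|\re(\zeta-w)|+\frac1{|h'(w)|}\right).
\end{equation}
\end{lem}

\begin{proof}
Let $w=z(p)$ and $\zeta=z(q)$. Since $|\nabla_\Sigma x_3|(q)\geq1/\cosh1>1/2$, Proposition \ref{cone} with $\epsilon=1/2$ gives
\[
\delta|p-q|\leq|x_3(p)-x_3(q)|+\frac1{|A|(p)} .
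\]
By \eqref{metric} and Theorem \ref{chordarc},
\[
|\zeta-w|\leq\dist_\Sigma(p,q)\leq C_0\left(|p-q|+\frac1{|A|(p)}\right).
\]
Finally, $|A|(p)\geq|h'(w)|/2$ by \eqref{metric}.
\end{proof}

\begin{prop}\label{linear}
The function $h$ is a polynomial of degree one.
\end{prop}

\begin{proof}
By Liouville's theorem $h_1$ takes every real value, so $E$ has interior and contains a point $w$ with $h'(w)\neq0$. Using this $w$ in \eqref{key} gives a constant $K'$ with
\begin{equation}\label{sector}
|\zeta|\leq K'(1+|\re\zeta|)\qquad\text{for all }\zeta\in E .
\end{equation}
Let $E_t=E\cap\{\re z=t\}$, and let $d_t<\infty$ be its diameter. Taking both points of \eqref{key} in $E_t$ gives
\begin{equation}\label{slice}
d_t\,|h'|\leq2K\ \text{ on }E_t,\qquad\text{and hence}\qquad\int_{E_t}|h'|\,|dz|\leq2K .
\end{equation}

Let $N_t(c)$ be the number of solutions of $h_1=c$ in $E_t\cup E_{-t}$. By \eqref{slice}, we have $\int_{-1}^1N_t(c)\,dc\leq4K$. Let $t\to\infty$ through the integers. By Fatou's lemma, there is a regular value $c\in(-1,1)$ of $h_1$ with $\liminf N_t(c)<\infty$. Each component of $\{h_1=c\}$ is an unbounded curve, by the maximum principle. By \eqref{sector}, it meets $E_t\cup E_{-t}$ for all large $t$. So there are only finitely many components. On each of them $h_2$ is strictly monotone, by the Cauchy--Riemann equations. Thus $h$ takes every value on the line $c+i\R$ only finitely often, and Picard's theorem shows that $h$ is a polynomial.

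Let $m\geq1$ be its degree. The set $\{h_1=0\}$ goes to infinity in $2m$ equally spaced directions. None is vertical, by \eqref{sector}, so $m$ of them point into the right half-plane. If $m\geq2$, then both $d_t$ and $\min_{E_t}|h'|$ tend to infinity with $t$. This contradicts \eqref{slice}.
\end{proof}

\subsection{Identifying the Helicoid}
What remains is the classical fact that the helicoid is the only embedded member of its associate family.

\begin{proof}[Proof of Theorem \ref{unique}]
Translate $\Sigma$ vertically and add a constant to $x_3^*$ so that $h=(a+ib)z$, with $a,b$ real. By \eqref{sector}, $b\neq0$. The points $z=\pm iy$ have the same height, and by \eqref{weier} their horizontal positions differ by $-2iI(y)$, where
\[
I(y)=\int_0^y\cos(as)\cosh(bs)\,ds=\frac{b\cos(ay)\sinh(by)+a\sin(ay)\cosh(by)}{a^2+b^2}.
\]
If $a\neq0$, then $I(\pi/|a|)<0<I(2\pi/|a|)$. So $I$ has a positive zero, contradicting embeddedness. Hence $a=0$, and \eqref{weier} integrates to
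\[
x_1+ix_2=\text{const}-ib^{-1}e^{ibx_3}\sinh(bx_3^*).
\]
This is a helicoid.
\end{proof}

\section{The Local Theorem}\label{localsec}

\begin{proof}[Proof of Theorem \ref{local}]
Scale so that $s=1$. If the theorem fails for some $\epsilon,R,C$, there are counterexamples $\Sigma_j$ with $\partial\Sigma_j\subset\partial B_{R_j}$ and $R_j\to\infty$.

The curvatures of the $\Sigma_j$ are uniformly bounded on each fixed ball. Otherwise Theorem \ref{lamination} would apply to a subsequence, after a fixed dilation. Since $|A|\leq2C$ near the origin, part (c) would give $0\notin\cS$. Part (a) would then give $|A|(0)\to0$, whereas $|A|(0)=C$.

Let $X_j:D_{R_j}\to\Sigma_j\subset\R^3$ be the exponential map of $\Sigma_j$ at $0$. Because the Gauss curvature is nonpositive, $X_j$ does not decrease lengths. It is injective, since the Gauss--Bonnet theorem excludes geodesic loops and bigons in a nonpositively curved disk. Thus $\dist_{\Sigma_j}(0,X_j(\xi))=|\xi|$, and Theorem \ref{chordarc} gives, for large $j$,
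\begin{equation}\label{proper}
|\xi|\leq C_0\left(|X_j(\xi)|+C^{-1}\right)\qquad\text{when }|\xi|<R_j/3 .
\end{equation}
By the curvature bounds and elliptic estimates, a subsequence of the $X_j$ converges smoothly on compact sets to a complete minimal immersion $X:\R^2\to\R^3$. The limit has $|A|(0)=C$, and it is proper by \eqref{proper}.

Since the $X_j$ are embeddings, two sheets of $X$ cannot cross. By the maximum principle, two sheets that touch coincide. So $X$ is a finite covering of an embedded surface. The fundamental group of that surface is finite, and it is free because the surface is noncompact; hence it is trivial. Therefore $X$ is an embedding, and its image is a helicoid by Theorem \ref{unique}.

Fix $\rho>C_0(R+C^{-1})$. By \eqref{proper}, the curve $X_j(\partial D_\rho)$ misses $B_R$, so $X_j(D_\rho)$ contains the component of $\Sigma_j\cap B_R$ through $0$. On $\overline D_\rho$ the embedding $X$ is bi-Lipschitz, and $X_j\to X$ in $C^1$. So $X\circ X_j^{-1}$ multiplies both lengths of tangent vectors and Euclidean distances by factors tending uniformly to $1$. For large $j$, then, $\Sigma_j$ is not a counterexample.
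\end{proof}

\appendix
\section{Three Theorems of Colding and Minicozzi}\label{app}

These are the only results on embedded minimal disks used above. None of them depends on Theorem \ref{unique}. In particular, we do not use the later result that the curve $\cS$ below is a straight line.

\subsection{The Lamination Theorem}

\begin{thm}[{\cite[Theorem 0.1]{CM4}}]\label{lamination}
Let $\Sigma_j$ be compact embedded minimal disks with $\partial\Sigma_j\subset\partial B_{R_j}$, where $R_j\to\infty$, and suppose $\sup_{\Sigma_j\cap B_1}|A|\to\infty$. After passing to a subsequence and rotating, there is a Lipschitz curve $\cS:\R\to\R^3$ with $x_3(\cS(t))=t$ such that:
\begin{enumerate}
\item[(a)] On each compact subset of $\R^3\setminus\cS$, the $\Sigma_j$ have uniformly bounded curvature and, for large $j$, consist of multivalued graphs over $\{x_3=0\}$. They converge there to the foliation of $\R^3$ by horizontal planes.
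\item[(b)] Away from $\cS$ there are exactly two multivalued graphs, and they spiral together.
\item[(c)] The supremum of $|A|$ over any neighborhood of a point of $\cS$ tends to infinity.
\end{enumerate}
\end{thm}

By (a), every point of $\R^3$ is a limit of points of the $\Sigma_j$. By (a) and interior elliptic estimates, all derivatives of positive order of the graphing functions tend to zero, uniformly on compact subsets of $\R^3\setminus\cS$.

\subsection{Multivalued Graphs Near Large Curvature}

\begin{thm}[{\cite[Theorem 0.2]{CM2}}]\label{sheet}
For each $\epsilon>0$ there are $C_1,C_2>0$ with the following property. Let $\Sigma\ni0$ be a compact embedded minimal disk with $\partial\Sigma\subset\partial B_R$, and suppose $\sup_{\Sigma\cap B_r}|A|\geq C_1/r$ for some $r<R$. Then, after a rotation, $\Sigma$ contains a two-valued graph over $D_{R/C_2}\setminus D_{2r}$ that has gradient at most $\epsilon$ and lies in $\{x_3^2\leq\epsilon^2(x_1^2+x_2^2)\}$.
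\end{thm}

\subsection{The Chord-Arc Bound}
The last statement is \cite[Theorem 0.5]{CY} with $r_0=2/|A|(p)$.

\begin{thm}\label{chordarc}
There is a universal constant $C_0$ with the following property. Let $\Sigma$ be an embedded minimal disk containing an intrinsic ball $\cB_{2R}(p)\subset\Sigma\setminus\partial\Sigma$ with $R\,|A|(p)>2$. Then, for all $q\in\cB_R(p)$,
\[
\dist_\Sigma(p,q)\leq C_0\left(|p-q|+\frac1{|A|(p)}\right).
\]
If $\Sigma$ is complete and without boundary, the inequality therefore holds for all $p,q$ with $|A|(p)\neq0$, and $\Sigma$ is properly embedded.
\end{thm}

\begin{thebibliography}{99}

\bibitem{BB}
J.~Bernstein and C.~Breiner, \emph{Helicoid-like minimal disks and uniqueness}, J. Reine Angew. Math. \textbf{655} (2011), 129--146. arXiv:0802.1497.

\bibitem{EXC}
T.~H. Colding and W.~P. Minicozzi II, \emph{An excursion into geometric analysis}, Surv. Differ. Geom. \textbf{IX} (2004), 83--146.

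\bibitem{CM1}
\bysame, \emph{The space of embedded minimal surfaces of fixed genus in a 3-manifold I; Estimates off the axis for disks}, Ann. of Math. (2) \textbf{160} (2004), 27--68.

\bibitem{CM2}
\bysame, \emph{The space of embedded minimal surfaces of fixed genus in a 3-manifold II; Multi-valued graphs in disks}, Ann. of Math. (2) \textbf{160} (2004), 69--92.

\bibitem{CM3}
\bysame, \emph{The space of embedded minimal surfaces of fixed genus in a 3-manifold III; Planar domains}, Ann. of Math. (2) \textbf{160} (2004), 523--572.

\bibitem{CM4}
\bysame, \emph{The space of embedded minimal surfaces of fixed genus in a 3-manifold IV; Locally simply connected}, Ann. of Math. (2) \textbf{160} (2004), 573--615.

\bibitem{CY}
\bysame, \emph{The Calabi--Yau conjectures for embedded surfaces}, Ann. of Math. (2) \textbf{167} (2008), 211--243.

\bibitem{CMbook}
\bysame, \emph{A course in minimal surfaces}, Grad. Stud. Math., vol.~121, Amer. Math. Soc., Providence, RI, 2011.

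\bibitem{CK}
P.~Collin and R.~Krust, \emph{Le probl\`eme de Dirichlet pour l'\'equation des surfaces minimales sur des domaines non born\'es}, Bull. Soc. Math. France \textbf{119} (1991), 443--462.

\bibitem{CKMR}
P.~Collin, R.~Kusner, W.~H. Meeks III, and H.~Rosenberg, \emph{The topology, geometry and conformal structure of properly embedded minimal surfaces}, J. Differential Geom. \textbf{67} (2004), 377--393.

\bibitem{JS}
H.~Jenkins and J.~Serrin, \emph{Variational problems of minimal surface type II. Boundary value problems for the minimal surface equation}, Arch. Rational Mech. Anal. \textbf{21} (1966), 321--342.

\bibitem{MP}
W.~H. Meeks III and J.~P\'erez, \emph{Embedded minimal surfaces of finite topology}, J. Reine Angew. Math. \textbf{753} (2019), 159--191. arXiv:1506.07793.

\bibitem{MR}
W.~H. Meeks III and H.~Rosenberg, \emph{The uniqueness of the helicoid}, Ann. of Math. (2) \textbf{161} (2005), 727--758.

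\bibitem{Rado}
T.~Rad\'o, \emph{\"Uber eine nicht fortsetzbare Riemannsche Mannigfaltigkeit}, Math. Z. \textbf{20} (1924), 1--6.

\bibitem{Rudin}
W.~Rudin, \emph{Real and complex analysis}, 3rd ed., McGraw-Hill, New York, 1987.

\end{thebibliography}
\end{document}
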